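# The integral cohomology rings of some Heisenberg groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $p$ be an odd prime. We give generators and relations for the integral cohomology ring of every non-abelian central extension of the circle by a two-generator abelian $p$-group (Theorem 5). We do the same for the Heisenberg group over $\mathbb Z/p^k$ and its central products with cyclic $p$-groups (Theorem 6). The case in which the quotient is $C_p\times C_p$ is the main result of Leary [10], which extends work of Lewis [12]; we treat all the other cases. We also decide, for every non-abelian central extension of a cyclic $p$-group by a two-generator abelian $p$-group, whether Chern classes generate the even cohomology (Corollary 7).

As in [10], a finite group is studied inside a Lie group of dimension one, an idea credited there to Kropholler and Huebschmann. In place of a spectral sequence we use a small cochain complex, which exists for any central extension of the circle by a finite abelian group. It comes from a Koszul matrix factorisation, of the kind studied by Eisenbud [5] and Dyckerhoff [4], over a ring of differential operators.

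## 2. The groups and the method

We write $H^*(K)$ for the integral cohomology of $\mathrm BK$, and identify characters of a compact group $K$ with elements of $H^2(K)$.

Let $1<r\le n\le m$ be powers of $p$. Let $G(m,n,r)$ be the central extension of $S^1$ by $C_m\times C_n$ generated by $S^1$ and elements $A,B$ with
$$A^m=B^n=1,\qquad BA=e^{2\pi i/r}AB .$$
Since $S^1$ is divisible, every non-abelian central extension of $S^1$ by a two-generator abelian $p$-group has this form. Let $\chi$ be the character that is trivial on $A$ and $B$ and is the $r$th power map on $S^1$.

Let $P$ be a non-abelian central extension of a cyclic $p$-group by $C_m\times C_n$. Amalgamating the cyclic subgroup with $S^1$ gives some $G=G(m,n,r)$, in which $P$ is the kernel of a character $e$. Thus $\mathrm BP$ is a circle bundle over $\mathrm BG$ with Euler class $e$. For powers $q>1$ and $M\ge1$ of $p$, the kernel of $M\chi$ in $G(q,q,q)$ is
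$$P(q,M)=\langle A,B,C\mid A^q=B^q=C^{Mq}=[A,C]=[B,C]=1,\ [A,B]=C^M\rangle .$$
The group $P(q,1)$ is the Heisenberg group over $\mathbb Z/q$, and the $P(p,M)$ are the groups of [10].

For the rest of this section $G$ is any central extension of $S^1$ by a finite abelian group $Q=\prod_{i\ge1} C_{m_i}$. Choose lifts $A_i$ of the generators with
$$A_i^{m_i}=1,\qquad A_iA_j=\exp(2\pi\sqrt{-1}\,\omega_{ij})A_jA_i,$$
where $(\omega_{ij})$ is a skew rational matrix with $m_i\omega_{ij}\in\mathbb Z$. Put
$$S=\mathbb Z[\alpha_i],\qquad R=S[\tau],\qquad T=\mathbb Z[x_i^{\pm1}],$$
with $\alpha_i,\tau$ of degree 2 and $x_i$ of degree 0. Write $\partial=\partial/\partial\tau$ and $\partial^{[k]}=\partial^k/k!$.

Define derivations of $T$ by $X_i(x_j)=m_i\omega_{ij}x_i^{-m_i}x_j$, and put $X=\sum\alpha_iX_i$. Let $\mathcal A=R\otimes T$ be the $S$-algebra in which $g\tau-\tau g=X(g)$ for $g\in T$. Skew symmetry shows that $X$ kills
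$$W=\sum\alpha_i(1-x_i^{-m_i}),$$
so $W$ is central in $\mathcal A$. We regard $R=\mathcal A/\sum\mathcal A(x_i-1)$ as a left $\mathcal A$-module. An element $g\in T$ acts on it as
$$\sum_k X^k(g)|_{x=1}\,\partial^{[k]},$$
and $W$ acts as zero.

Let $\Lambda$ be the exterior algebra on generators $a_i$ of degree 1, with contractions $\iota_i$. Put $N_i=x_i^{-1}+\dots+x_i^{-m_i}$ and
$$d=\sum_i\big((x_i-1)a_i+\alpha_iN_i\iota_i\big)\in\operatorname{End}(\Lambda)\otimes\mathcal A .$$
Then $d^2=W$, so $d$ makes $\mathcal C=\Lambda\otimes R$ into a cochain complex.

**Proposition 1.**

1. *The cochain complex of $\mathrm BG$ is equivalent to $\mathcal C$. Multiplication by $\alpha_i$ corresponds to the product with a class $\alpha_i\in H^2(G)$.*
2. *Let $G_\infty$ be the pull-back of $G$ along $\prod\mathbb Z\to Q$. Then $H^*(G_\infty)$ is the ring $\Lambda\otimes\mathbb Z[\tau]$, the class $\tau$ restricts to a generator of $H^2(S^1)$, and inflation corresponds to $\mathcal C\to\mathcal C/(\alpha_i)$.*
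3. *Let $\ell$ divide every $m_im_j\omega_{ij}$. Then $x_j$ acts on $R/\ell$ as the translation $\sigma_j:\tau\mapsto\tau+\sum_im_i\omega_{ij}\alpha_i$. The product on $H^*(G;\mathbb Z/\ell)=H(\mathcal C/\ell)$ is induced by the tensor product over $i$ of the rules*
$$f\cdot f'=ff',\quad (a_if)\cdot f'=a_iff',\quad f\cdot(a_if')=a_i\sigma_i(f)f',\quad (a_if)\cdot(a_if')=-\alpha_iB_i(f,f'),$$
*where $B_i(f,f')=\sum_{0\le j<k<m_i}\sigma_i^k(f)\,\sigma_i^j(f')$.*

Here "tensor product" means that the operators belonging to the various $i$ are all applied to $f\otimes f'$ before multiplying, with the usual signs. For a single $i$ these are the standard rules for a cyclic group [1].

*Proof.* We use the standard fact that the cochains of $\mathrm BG$ are naturally equivalent to $\operatorname{RHom}_{C_*(G)}(\mathbb Z,\mathbb Z)$, with cup product corresponding to composition (see [6]).

*A model for $C_*(G)$.* Choose $r$ with all $r\omega_{ij}$ integral. Let $P_0$ be generated by the $A_i$ and $z=e^{2\pi i/r}$, and let $\varepsilon$ be the arc from $1$ to $z$. Since $H_k(G)=0$ for $k\ge2$, the algebra $C_*(G)$ is quasi-isomorphic to its quotient $C_1/dC_2\to C_0$. The algebra of cellular chains $\mathbb ZP_0\otimes\Lambda(\varepsilon)$, with $d\varepsilon=z-1$, maps quasi-isomorphically to this quotient.

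Let $\Gamma$ be generated by the $x_i$ and a central element $z$, with $x_ix_j=z^{r\omega_{ij}}x_jx_i$. Put $f_0=z^r-1$ and $f_i=1-x_i^{-m_i}$. Each $f_i$ is central modulo $f_0$, so $X_i(g)=(f_ig-gf_i)/f_0$ defines a derivation of $\mathbb Z\Gamma$. At $z=1$ it becomes the derivation $X_i$ defined above.

Form $\mathcal D'=\mathbb Z\Gamma\otimes\Lambda(\varepsilon,\xi_0,\xi_1,\dots)$, in which $\varepsilon$ and $\xi_0$ are graded central and
$$\xi_ig-g\xi_i=\xi_0X_i(g)\quad(i\ge1),\qquad d\varepsilon=z-1,\qquad d\xi_i=f_i\quad(i\ge0).$$
The differential respects the relations because $X_i(f_j)=-X_j(f_i)$.

Factoring out a central exterior generator together with its boundary is a quasi-isomorphism when that boundary is a non-zero-divisor. Doing this successively for $\xi_0,\xi_1,\dots$ gives $\mathbb ZP_0\otimes\Lambda(\varepsilon)$. Doing it instead for $\varepsilon$ gives
$$\mathcal D=T\otimes\Lambda(\xi_0,\xi_1,\dots),$$
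in which $d\xi_0=0$. So we may replace $C_*(G)$ by $\mathcal D$. We give the $\xi_i$ cohomological degree $-1$.

*A resolution.* On $\mathcal A\otimes_T\mathcal D$ define
$$\Theta(g\otimes u)=g\otimes du-g\tau\otimes\xi_0u-\sum_{i\ge1} g\alpha_i\otimes\xi_iu .$$
The commutation rules in $\mathcal A$ and $\mathcal D$ show that $\Theta$ is well defined. It is left $\mathcal A$-linear, and $\Theta^2=-W$. Hence $Y=\Lambda\otimes\mathcal A\otimes_T\mathcal D$, with differential $d+\Theta$, is a right differential graded $\mathcal D$-module. It is free on the monomials of $\mathcal C$. Its dual $U=\operatorname{Hom}_{\mathcal D}(Y,\mathcal D)$ is free on generators of degree $\le0$, so is semi-free, and $\operatorname{Hom}_{\mathcal D}(U,\mathbb Z)=\mathcal C$.

We claim that the map $U\to\mathbb Z$ given by $1\in\mathcal C$ is a quasi-isomorphism. Let
$$\bar{\mathcal D}=\mathcal D/(\xi_0,x_i-1)=\Lambda(\xi_1,\xi_2,\dots).$$
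Then $S\otimes\bar{\mathcal D}$, with differential $-\sum\alpha_i\xi_i$, is a subcomplex of $Y\otimes_{\mathcal D}\bar{\mathcal D}$. Dualising gives a map from $U$ to the standard resolution $\bar U$ of $\mathbb Z$ over the exterior algebra $\bar{\mathcal D}$.

Filter $U$ and $\bar U$ by degree in the $\alpha_i$. The associated graded map is a direct sum of copies of $\mathcal D\otimes_{\mathcal D_0}(U_0\to\mathbb Z)$. Here $\mathcal D_0=T\otimes\Lambda(\xi_0)$, and $U_0$ is the tensor product of the Koszul resolution over $T$ and the standard resolution over $\Lambda(\xi_0)$. As $\mathcal D$ is semi-free over $\mathcal D_0$, this is a quasi-isomorphism. The claim follows.

The algebra $\mathcal E=\operatorname{End}(\Lambda)\otimes\mathcal A$, with differential $[d,-]$, acts $\mathcal D$-linearly on $Y$, and hence on $U$. A cocycle $F\in\mathcal E$ therefore acts on $H(\mathcal C)$ as the product with the class of $F(1)$. Taking $F=\alpha_i$ completes the proof of (1).

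Omitting $\alpha_i,\xi_i,f_i$ for $i\ge1$ gives the same construction for $G_\infty$, with $\mathcal D_0$ and $U_0$ in place of $\mathcal D$ and $U$. In that case $\tau$ and the $a_i$ are cocycles of $\mathcal E$, which gives the ring structure. The transgression $H^2(S^1)\to H^3(\prod\mathbb Z)$ vanishes because it factors through the finite group $H^3(Q)$. So $\tau$ restricts to a generator, and (2) follows.

*Products.* Modulo $\ell$ the elements $\tilde\alpha_i=\alpha_ix_i^{-m_i}$ are central, and they act on $R/\ell$ as $\alpha_i$ does. For $f\in R/\ell$ let $\tilde f\in\mathcal A/\ell$ be obtained by substituting $\tilde\alpha_i$ for $\alpha_i$. Then $x_j\tilde f=\widetilde{\sigma_jf}\,x_j$ and $\sigma_j^{m_j}=1$. Also $\alpha_iN_i=\tilde\alpha_i(1+x_i+\dots+x_i^{m_i-1})$.

Consider a single index, and drop it from the notation. Define matrices over $\mathcal A/\ell$ by
$$F_f:\ 1\mapsto\tilde f,\quad a\mapsto a\,\widetilde{\sigma f};\qquad F_{af}:\ 1\mapsto a\tilde f,\quad a\mapsto-\tilde\alpha\sum_{0\le j<k<m}\widetilde{\sigma^kf}\,x^j .$$
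Expanding gives
$$[d,F_f]=F_{a(\sigma-1)f},\qquad [d,F_{af}]=F_{\alpha(1+\sigma+\dots+\sigma^{m-1})f}.$$
These identities involve only the commuting operations of applying $\sigma_i$ and of multiplying on the right by $x_i$ or $\tilde\alpha_i$. We may therefore tensor them over $i$. The result is a chain map $g\mapsto F_g$ from $\mathcal C/\ell$ to $\mathcal E/\ell$ with $F_g(1)=g$. The rules in (3) are the formulae for $F_g(g')$. ∎

## 3. Calculations

Let $G=G(m,n,r)$. The case $m=p$ is [10, Theorem 2], so we assume that $m>p$. All torsion in $H^*(G)$ is $p$-primary, and we localise coefficients at $p$ until further notice. Put
$$s=n/r,\qquad \ell=mn/r,\qquad r_k=r/(r,k),$$
so that $r_0=1$. Write $\alpha,\beta$; $a,b$; $x,y$ for the two $\alpha_i$; $a_i$; $x_i$, and take $\omega_{21}=1/r$. Then $\sigma_1\tau=\tau+s\beta$ and $\sigma_2\tau=\tau-(m/r)\alpha$. The differential is
$$\begin{aligned}df&=a(x-1)f+b(y-1)f,& d(ag)&=\alpha N_1g-ab(y-1)g,\\ d(abu)&=b\,\alpha N_1u-a\,\beta N_2u,& d(bh)&=\beta N_2h+ab(x-1)h .\end{aligned}$$
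Degrees and leading coefficients of polynomials refer to $\tau$ unless stated otherwise.

We distinguish three cases. In each we define powers $t$ and $c$ of $p$, and a monic polynomial $v$ of degree $\delta$.

| case | | $t$ | $c$ | $v$ | $\delta$ |
|---|---|---|---|---|---|
| (a) | $r<n$ | $n$ | $s$ | $\tau$ | $1$ |
| (b) | $r=n<m$ | $n$ | $p$ | $\tau^p-\beta^{p-1}\tau$ | $p$ |
| (c) | $r=n=m=q$ | $q/p$ | $p$ | $\prod_{0\le i,j<p}(\tau+i\alpha+j\beta)$ | $p^2$ |

In every case $\sigma_iv\equiv v \bmod c$, and hence $\sigma_iv^j\equiv v^j\bmod cj$. Also $ct$ divides $s\ell$, and $r_{\delta j}=t/(t,cj)$.

Let $\mathcal O$ be the commutative ring of operators $\sum_{k\ge0} g_k\partial^{[k]}$ with $g_k\in S$.

**Lemma 2.** *We have $x-\sigma_1\in s\ell\beta\,\mathcal O\partial$ and $y-\sigma_2\in s\ell\alpha\,\mathcal O\partial$. Modulo $\ell$, each of $N_1,N_2,B_1,B_2$ is divisible by $t$. In case (c), $N_i\equiv t(\sigma_i-1)^{p-1}\bmod q$.*

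*Proof.* Regard the operator by which $g\in T$ acts as a power series in $\partial$. Differentiating this series corresponds to applying $X$. So $\log x$ has derivative $s\beta y^{-n}$.

The derivation $X$ maps $S[x^{-m},y^{-n}]$ into $\ell$ times itself. Thus $y^{-n}=1+\sum_{k\ge1}\ell^kg_k\partial^{[k]}$ with $g_k\in S$. Integrating,
$$\log x=s\beta\partial+s\beta\partial\sum_{k\ge1}\frac{\ell^k}{k+1}g_k\partial^{[k]} .$$
As $p$ is odd, $\ell$ divides $\ell^k/(k+1)$. Also $\exp(D)-1\in D\mathcal O$ for $D\in p\mathcal O\partial$. This proves the claim for $x$, and $y$ is similar.

For an operator $\sigma$ and a power $k$ of $p$, put
$$N^{(k)}(\sigma)=\sum_{0\le j<k}\sigma^j,\qquad B^{(k)}(\sigma)=\sum_{0\le j<i<k}\sigma^i\otimes\sigma^j.$$
Suppose first that $\sigma=1+pD$. The coefficient of $D^i$ in $N^{(k)}$ is $p^i\binom k{i+1}$, so $N^{(k)}\equiv k\bmod pk$. The coefficient of $D^i\otimes D^j$ in $B^{(k)}$ is $p^{i+j}$ times an integer combination of the $\binom kl$ with $1\le l\le i+j+2$. So $B^{(k)}\equiv0\bmod k$.

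If we know only that $\sigma^p\equiv1\bmod p$, we use
$$N^{(k)}(\sigma)=N^{(p)}(\sigma)N^{(k/p)}(\sigma^p),$$
$$B^{(k)}(\sigma)=\big(N^{(p)}(\sigma)\otimes N^{(p)}(\sigma)\big)B^{(k/p)}(\sigma^p)+B^{(p)}(\sigma)N^{(k/p)}(\sigma^p\otimes\sigma^p).$$
These give $N^{(k)}\equiv(k/p)(\sigma-1)^{p-1}\bmod k$ and $B^{(k)}\equiv0\bmod k/p$.

Now apply this to $(\sigma_1,m)$ and $(\sigma_2,n)$. Note that $\sigma_1\equiv1\bmod p$ in case (a), and that $\sigma_2\equiv1\bmod p$ in cases (a) and (b). ∎

Let $\mathcal F$ be the set of $F\in R\otimes\mathbb Q$ with $(x-1)F\in R$ and $(y-1)F\in R$. Define $\mathcal F_0$ in the same way using $\sigma_1,\sigma_2$. For $j\ge1$ put $F_j=v^j/(cj)$.

**Lemma 3.** *Both $\mathcal F$ and $\mathcal F_0$ are equal to $S\otimes\mathbb Q+R+\sum_jSF_j$. Moreover $(x-\sigma_1)F_j$ and $(y-\sigma_2)F_j$ lie in $tR$.*

*Proof.* Clearly $F_j\in\mathcal F_0$. Since $c\,\partial F_j\in R$, Lemma 2 gives the last statement, and so $F_j\in\mathcal F$.

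Let $F\in\mathcal F$ have degree $k\ge1$. The leading term of $(x-1)F$ shows that the leading coefficient of $F$ is $g/(sk)$ with $g\in S$. In cases (a) and (b), and in case (c) if $p\nmid k$, we can lower the degree of $F$ by subtracting an element of $R+\sum SF_j$. The same is true in case (c) with $p\mid k$, once we know that $p\mid g$.

To prove this, apply $\partial^{[k-p]}$, which preserves $\mathcal F$. As $\binom{k-1}{p-1}$ is a unit, we may assume that
$$F=g\tau^p/p+\sum_{i<p}g_i\tau^i.$$
The coefficients of $\tau^{p-2},\dots,\tau$ in $(x-1)F$ show in turn that $g_{p-1},\dots,g_2\in S$. By Lemma 2, the constant terms of $(x-1)F$ and $(y-1)F$ then show that
$$\beta g_1+\beta^pg/p\in S,\qquad \alpha g_1+\alpha^pg/p\in S.$$
Hence $p$ divides $(\alpha^p\beta-\alpha\beta^p)g$, and so $p\mid g$.

The same argument applies to $\mathcal F_0$. ∎

Define $\eta_k\in H^{2k+1}(G)$ to be the class of $dF_j$ if $k=\delta j$, and to be zero if $\delta\nmid k$.

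For the class of an even cocycle $f+abu$, define $\varphi=f\bmod t$ and $\rho=f\bmod(\alpha,\beta)$. By Proposition 1, $\rho$ is restriction to $S^1$. By Proposition 1 and Lemma 2, $\varphi$ is a ring homomorphism from $H^{\rm even}(G)$ to the invariants of $\sigma_1,\sigma_2$ in $R/t$. If $f$ is invariant modulo $t$ then $f/t\in\mathcal F_0$. So by Lemma 3 these invariants are spanned over $S$ by the elements $r_{\delta i}v^i$, $i\ge0$.

**Lemma 4.** *We have $H^{\rm odd}(G)=\bigoplus_{j\ge1}\big(S/(t,cj)\big)\eta_{\delta j}$. An even class $\kappa$ with $\varphi(\kappa)=0$ annihilates $H^{\rm odd}(G)$. If $\varphi(\kappa)=r_{\delta i}v^i$, then $\kappa\eta_{\delta j}=r_{\delta i}\eta_{\delta(i+j)}$.*

*Proof.* Let $ag+bh$ be a cocycle, so that $\alpha N_1g+\beta N_2h=0$. The $N_i$ are invertible on $R\otimes\mathbb Q$, so $\beta$ divides $g$. Hence $g=(x-1)F$ for some $F\in R\otimes\mathbb Q$. Since $W$ acts as zero, $h=(y-1)F$. So the odd cocycles are the $dF$ with $F\in\mathcal F$, and by Lemma 3 the $\eta_k$ generate $H^{\rm odd}(G)$ over $S$.

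The boundary $d(ab\tau^{k-1})$ corresponds to an $F$ with leading term $-(r/k)\tau^k$. For $k=\delta j$ we have $(r,k)/k=(t,cj)/(cj)$. It follows that $(t,cj)\eta_{\delta j}$ is a combination of earlier $\eta$'s.

Let $\varphi'$ send the class of $ag+bh$ to the pair $(g,h)$, taken modulo $t$ and modulo the pairs $((\sigma_1-1)f,(\sigma_2-1)f)$ with $f\in R$. This is well defined by Lemma 2. By Lemma 3, $\varphi'(\sum g_j\eta_{\delta j})=0$ if and only if $\sum g_jF_j\in R+t\mathcal F_0$. Expanding in the basis $\tau^iv^j$ $(0\le i<\delta)$, this holds if and only if every $g_j$ is divisible by $(t,cj)$.

The last term of an element of $\ker\varphi'$ can thus be replaced by earlier terms. By induction $\varphi'$ is injective, and the first statement follows.

Proposition 1(3) and Lemma 2 give $\varphi'(\eta\kappa)=\varphi'(\eta)\varphi(\kappa)$. Let $\sigma$ be $\sigma_1$ or $\sigma_2$, and write $\sigma v=v+ch$. Then
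$$(\sigma-1)F_{i+j}-v^i(\sigma-1)F_j=h\int_0^1\big((v+chz)^i-v^i\big)(v+chz)^{j-1}\,dz .$$
The term in $z^l$, $l\ge1$, contributes a multiple of $ic^l/(l+1)!$. This is a multiple of $ci$ because $p$ is odd. Since $t$ divides $ci\,r_{\delta i}$, the remaining statements follow. ∎

We can now describe the whole ring. Coefficients are integral in the statements of the theorems, all rings are graded commutative, and $\chi_0=1$.

**Theorem 5.** *Let $1<r\le n\le m$ be powers of an odd prime $p$, with $m>p$. Then $H^*(G(m,n,r))$ is generated by elements $\alpha,\beta,\chi_k,\eta_k$ $(k\ge1)$, with*
$$\deg\alpha=\deg\beta=2,\qquad\deg\chi_k=2k,\qquad\deg\eta_k=2k+1 .$$
*A complete set of relations consists of*
$$\chi_k\chi_l=\frac{r_kr_l}{r_{k+l}}\chi_{k+l},\qquad\chi_k\eta_l=r_k\eta_{k+l},\qquad\eta_k\eta_l=0,$$
*together with the following.*

*If $m>r$:*
$$\frac m{r_k}\alpha\chi_k=\frac n{r_k}\beta\chi_k=0\quad(k\ge0),\qquad\frac n{r_k}\eta_k=0\quad(k\ge1).$$

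*If $m=n=r=q$, then for each $k\ge0$ divisible by $p$:*
$$(q,k)\alpha\chi_k=(q,k)\beta\chi_k=0,\qquad\alpha\chi_{k+i}=\beta\chi_{k+i}=0\quad(0<i<p-1),$$
$$\alpha\chi_{k+p-1}=-\frac{(q,k)}p\alpha^p\chi_k,\qquad\beta\chi_{k+p-1}=-\frac{(q,k)}p\beta^p\chi_k,$$
$$\frac{(q,k)}p\eta_k=0\quad(k>0),\qquad\eta_{k+i}=0\quad(0<i<p).$$

*The class $\chi_k$ restricts to $r_k\tau^k$ on $S^1$. The generators with $k\le r$ suffice, and Chern classes generate the even subring.*

*Proof.* Let $H_k$ consist of the classes of cocycles $f+abu$ with $\deg f\le k$. Such a cocycle satisfies $(x-1)f=\beta N_2u$. So $f$ determines $u$, and if $f$ has leading term $g\tau^k$ then $u$ has leading term $(kg/r)\tau^{k-1}$. In particular $r_k$ divides $g$.

The group $G$ has an $r$-dimensional representation $V$ on which $S^1$ acts by scalars and $A,B$ act by clock and shift matrices. For $0\le j<r$, the class $c_r(V)^ic_j(V)$ restricts to $\pm\binom rj\tau^{ri+j}$. This is a unit multiple of $r_{ri+j}\tau^{ri+j}$. It follows that $H_k/H_{k-1}$ is generated over $S$ by any class of cohomological degree $2k$ with $\rho=r_k\tau^k$, and that Chern classes generate the even subring.

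The boundaries $d(a\tau^k)$ and $d(b\tau^k)$ show that $(m/r_k)\alpha$ and $(n/r_k)\beta$ annihilate $H_k/H_{k-1}$.

*Cases (a) and (b).* Let $I=(m\alpha,n\beta)R$. The operator $N_1-m$ is divisible by both $\beta$ and $n$, and $N_2$ is divisible by $n$. So $f\bmod I$ depends only on the class of $f+abu$.

This defines a ring homomorphism $H^{\rm even}(G)\to R/I$. Indeed, the error in a product lies in $I+\ell R$ by Proposition 1(3) and Lemma 2, and it lies in $(\alpha,\beta)R$ because $\rho$ is multiplicative. The homomorphism is injective: if $f\in I$, the two boundaries above allow us to lower its degree.

Every cocycle satisfies $(\sigma_1-1)f\in n\beta R$. Conversely, a polynomial of degree $k$ with this property has leading coefficient divisible by $r_k$. By induction on $k$ it therefore lies in the image. We may thus define $\chi_k$ to be the class with image $r_kv^{k/\delta}$ if $\delta\mid k$, and $r\tau^k$ otherwise.

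In case (b) we have $rv\equiv r\tau^p\bmod I$. So in both cases the relations of even degree not involving the $\eta$'s hold in $R/I$. Leading terms show that there are no others.

The product of odd cocycles $ag+bh$ and $ag'+bh'$ has
$$f\equiv-\alpha B_1(g,g')-\beta B_2(h,h')\bmod\ell.$$
This expression lies in $I+\ell R$ because $\beta\mid g$. Since $\rho$ vanishes on the product, the product is zero.

*Case (c): one further relation.* Put $L=\alpha^p\beta-\alpha\beta^p$, and define ideals of $S$ by
$$J_k=(\alpha,\beta)\ \text{ if } p\nmid k,\qquad J_k=\big((q,k)\alpha,\ (q,k)\beta,\ (q,k)L/p\big)\ \text{ if }p\mid k .$$
We show that $J_k$ annihilates $H_k/H_{k-1}$.

The elements $K_1(g)=\alpha^{-1}d(ag)$ and $K_2(g)=\beta^{-1}d(bg)$ are cocycles, whose classes are killed by $\alpha$ and $\beta$ respectively. Their $f$-components are $N_1g$ and $N_2g$. Let $p\mid k$. By Lemma 2, the $f$-component of $K_1(\tau^{k+p-1})-K_2(\tau^{k+p-1})$ is congruent modulo $q$ to
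$$t(\alpha^{p-1}-\beta^{p-1})\tau^k+\text{lower terms}.$$
Its terms of degree greater than $k$ can be removed by subtracting multiples of the $K_1(\tau^i)$ with $k<i<k+p-1$. This does not change the coefficient of $\tau^k$ modulo $q$. The resulting class is killed by $\alpha\beta$. Hence $(t/r_k)L=(q,k)L/p$ annihilates $H_k/H_{k-1}$.

*Case (c): detection.* For $\lambda=0,\dots,p-1$ let $|_\lambda$ denote the substitution $(\alpha,\beta)=(\gamma,\lambda\gamma)$. For $\lambda=\infty$ let it denote $(\alpha,\beta)=(0,\gamma)$. Suppose that for each $\lambda$ we are given a graded map
$$\psi_\lambda:H^{\rm even}(G)\to(\mathbb Z/q)[\gamma,\tau]$$
that is $S$-linear via $|_\lambda$ and agrees with $\rho$ modulo $(q,\gamma)$. We claim that $\rho$, $\varphi$ and the $\psi_\lambda$ are jointly injective.

Take a homogeneous class in the common kernel. Suppose that it lies in $H_k$ and is $g$ times the generator of $H_k/H_{k-1}$. Then $\rho$ shows that $g\in(\alpha,\beta)$. If $p\mid k$, then $\varphi$ shows that $g=(t/r_k)g'$, and the $\psi_\lambda$ show that $g'|_\lambda\equiv0\bmod p$ for all $\lambda$. Thus $g'\in(p,L)$. In either case $g\in J_k$, and the claim follows by induction. The same argument shows that $H_k/H_{k-1}\cong S/J_k$.

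We use the claim twice. First, $\alpha$ and $\beta$ generate the torsion of $H^2(G)$, so they form a basis for the characters of $G/S^1$. We may therefore take the $\psi_\lambda$ to be restrictions to suitable subgroups $S^1\times C_q$. These subgroups have no odd cohomology. Also $\rho$ and $\varphi$ vanish on a product of two odd classes, by Proposition 1(3) and Lemma 2. So all such products are zero.

Secondly, let $\sigma$ be the translation $\tau\mapsto\tau+\gamma$, and define
$$\psi_\lambda(f+abu)=\begin{cases}f|_\lambda&\lambda=0,\infty,\\ f|_\lambda-t\gamma(\sigma-1)^{p-2}u|_\lambda&\text{otherwise.}\end{cases}$$
Under $|_\lambda$ and modulo $q$, the pair $(x,y)$ becomes $(\sigma^\lambda,\sigma^{-1})$, or $(\sigma,1)$ if $\lambda=\infty$. These maps have the following properties.

- They vanish on boundaries. This follows from $N_i\equiv t(\sigma_i-1)^{p-1}$ and $(\sigma-1)^p\equiv0\bmod p$.
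- They are multiplicative. Indeed $q\mid t^2$, so the product of two even cocycles is $ff'+ab(uf'+\sigma_1\sigma_2(f)u')$ modulo $q$, and $f,f'$ are invariant modulo $p$.
- Their values are $\sigma$-invariant, because $x-1$ and $y-1$ are null-homotopic on $\mathcal C$.
- They satisfy $\psi_\lambda\equiv\varphi|_\lambda\bmod t$.

*Case (c): generators.* Put $w=\tau^p-\gamma^{p-1}\tau$. The $\sigma$-invariants modulo $p$ are the polynomials in $\gamma$ and $w$, and $v|_\lambda\equiv w^p\bmod p$. We construct classes $\chi_k$ with $\rho(\chi_k)=r_k\tau^k$ such that
$$\varphi(\chi_k)=\begin{cases}r_kv^{k/p^2}&p^2\mid k,\\0&\text{otherwise,}\end{cases}\qquad
\psi_\lambda(\chi_{pj+i})=\begin{cases}r_{pj}w^j&i=0,\\0&0<i<p-1,\\-t\gamma^{p-1}w^j&i=p-1.\end{cases}$$

For $k=pj$ we use induction on $j$. Start with any class having the right value of $\rho$. By the description of the invariants in $R/t$, we can subtract multiples of earlier $\chi$'s to obtain the right value of $\varphi$. The element $r_kw^j$ is invariant modulo $q$, and it is congruent to $\varphi|_\lambda$ modulo $t$. So the error in $\psi_\lambda$ has the form
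$$t\sum_{i\ge1}e_{\lambda,i}\gamma^{pi}w^{j-i},\qquad e_{\lambda,i}\in\mathbb F_p.$$
A binary form of degree at least $p$ can take arbitrary values at the $p+1$ points $(1,\lambda)$, $(0,1)$ over $\mathbb F_p$. Choose forms $g_i\in S$ with $g_i|_\lambda\equiv e_{\lambda,i}\gamma^{pi}\bmod p$. Subtracting $\sum_ig_i(t/r_{k-pi})\chi_{k-pi}$ removes the error without changing $\rho$ or $\varphi$.

For $k=pj+i$ with $0<i<p$, consider $K_1(\tau^i(\tau^p-\beta^{p-1}\tau)^j)$. It has $\rho=q\tau^k$ and $\varphi=0$. Its class is killed by $\alpha$, so $\psi_\lambda=0$ for $\lambda\ne\infty$, while $\psi_\infty=tw^j(\sigma-1)^{p-1}\tau^i$. If $i<p-1$ we take this class as $\chi_k$. If $i=p-1$ we subtract $(t/r_{pj})\alpha^{p-1}\chi_{pj}$ from it.

The relations among $\alpha,\beta$ and the $\chi_k$ now follow by applying $\rho$, $\varphi$ and the $\psi_\lambda$, using $q\mid t^2$. Computing $\alpha\beta\chi_{k+p-1}$ in two ways shows that these relations imply $J_k\chi_k=0$ for $p\mid k$. Since $H_k/H_{k-1}\cong S/J_k$, they are complete.

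*Conclusion.* In all cases Lemma 4 gives the relations of odd degree and shows that they are complete. Here we use that $t\mid r_k$ whenever $\delta\nmid k$. The generators are integral classes, since their restrictions to $S^1$ are integral. After inverting $p$, both $H^*(G)$ and the presented ring become $\mathbb Z[1/p][\tau]$. So the presentation holds over $\mathbb Z$. Finally, $\chi_{k+r}=\chi_r\chi_k$ and $\eta_{k+r}=\chi_r\eta_k$. ∎

We need to compare $\chi_1$ with the character $\chi$. Invert $\chi$ if necessary, so that $\kappa=\chi_1-\chi$ is torsion. The automorphism that inverts $A$ and $B$ and fixes $S^1$ fixes $\chi$, and it negates the torsion in $H^2(G)$. Applying it to the relation $s\beta\chi_1=0$ gives $s\beta\kappa=0$. Hence
$$\chi_1-\chi\in r\langle\alpha,\beta\rangle.\tag{1}$$
In particular $\chi_1=\chi$ in case (c).

**Theorem 6.** *Let $q>p$ and $M\ge1$ be powers of an odd prime $p$, and put $r_l=q/(q,l)$. Then $H^*(P(q,M))$ is generated by the restrictions of the generators of $H^*(G(q,q,q))$, elements $\nu,\mu$ of degree $3$, and an element $\theta_k$ of degree $2k+2$ for each positive multiple $k$ of $p^2$. Put $\theta_k=0$ for other $k$. A complete set of relations consists of those of Theorem 5 and the following.*
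$$M\chi_1=0,\qquad\beta\nu=\alpha\mu,\qquad2\nu\mu=M^2(q,3)\chi_3 .$$
*For $k\ge0$ divisible by $p$:*
$$(q,k)\chi_k\nu=(q,k)\chi_k\mu=0,\qquad\chi_{k+i}\nu=\chi_{k+i}\mu=0\quad(0<i<p-1),$$
$$\chi_{k+p-1}\nu=-\frac{(q,k)}p\alpha^{p-1}\chi_k\nu,\qquad\chi_{k+p-1}\mu=-\frac{(q,k)}p\beta^{p-1}\chi_k\mu .$$
*For $k>0$ divisible by $p^2$, and all $l\ge1$:*
$$\nu\eta_k=\alpha\theta_k,\qquad\mu\eta_k=\beta\theta_k,\qquad\frac qp\theta_k=0,\qquad\frac{k(k+1)}p\theta_k=M\chi_{k+1},$$
$$\chi_l\theta_k=r_l\theta_{k+l},\qquad\theta_k\nu=\theta_k\mu=\theta_k\eta_l=\theta_k\theta_l=0 .$$

*Proof.* We again localise at $p$. Write $P=P(q,M)$, $G=G(q,q,q)$ and $e=M\chi_1$. Let $\mathcal T$ be the torsion ideal of $H^*(G)$. By Theorem 5 and its proof,
$$\mathcal T=H^{\rm odd}(G)\oplus\bigoplus_{p\mid k}\big((\alpha,\beta)/J_k\big)\chi_k .$$
No non-zero element of $\mathcal T$ is killed by powers of both $\alpha$ and $\beta$. In odd degrees this follows from Lemma 4, and in even degrees from detection by $\varphi$ and the $\psi_\lambda$.

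The class $e$ annihilates $\mathcal T$ and is a non-zero-divisor modulo $\mathcal T$. So the Gysin sequence is
$$0\to H^*(G)/(e)\to H^*(P)\xrightarrow{\ \pi_!\ }\mathcal T\to0,$$
where $\pi_!$ has degree $-1$, and $\mathcal T$ embeds in $H^*(P)$. Since $H^3(G)=H^5(G)=0$, there are unique classes $\nu,\mu$ with $\pi_!\nu=\alpha$ and $\pi_!\mu=\beta$, and they satisfy $\beta\nu=\alpha\mu$.

*Detection.* Let $\Pi$ be the preimage of $P$ in $G_\infty$, and put $\bar\tau=\tau+ab/q$. Inflation to $G_\infty$ kills $\mathcal T$. By the formula for the leading term of $u$, it sends $\chi_k$ to $r_k\bar\tau^k$. Every rational multiple of $\bar\tau^k$ that is integral is a multiple of this class.

The Gysin sequence for $\Pi$ gives
$$H^*(\Pi)=\big(\Lambda(a,b)\otimes\mathbb Z[\tau]\big)/(Mq\tau+Mab).$$
It follows that the kernel of $H^*(G)\to H^*(\Pi)$ is $(e)+\mathcal T$. We obtain the following test.

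(∗) *A class in $H^*(P)$ that is killed by powers of $\alpha$ and $\beta$ is zero, provided that it has odd degree or inflates to zero in $H^*(\Pi)$.*

Indeed, its image under $\pi_!$ vanishes, so it comes from $H^*(G)$. Either hypothesis then shows that it comes from $\mathcal T$, so it is zero.

*Inflation of the new classes.* Model the cochains of $\mathrm BP$ by expressions $g+\xi g'$, where $g,g'$ are cochains of $\mathrm BG$, $d\xi=e$, and $\pi_![g+\xi g']=[g']$. A cocycle of positive degree equals $d(h-\xi h')$ for some rational cochains $h,h'$, and then $g'=dh'$. On $\mathrm BG_\infty$, whose cohomology is torsion-free, we have $g'=dh''$ with $h''$ integral. Adding $d(\xi h'')$ shows that the inflation of the cocycle to $\Pi$ is represented by the integral class
$$-e\,[h'-h'']\in H^*(G_\infty).$$
The class $[h'-h'']$ is determined by $[g']$ modulo integral classes and rational classes inflated from $G$. So it may be computed in $\mathcal C$.

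We have $\alpha=d(a/q)$ and $\beta=d(b/q)$. Hence $\nu$ and $\mu$ inflate to $-M\tau a$ and $-M\tau b$.

For $k=p^2j$ we have $\eta_k=[dF_j]$, and $F_j$ inflates to $p\tau^k/k$. So any $\theta_k$ with $\pi_!\theta_k=\eta_k$ inflates to
$$-Mq\bar\tau\,(p\tau^k/k+z\bar\tau^k)$$
for some rational $z$ that makes this expression integral. The value $z=-p/(k(k+1))$ gives the integral class $-Mqp\,\tau^{k+1}/(k+1)$. After altering $\theta_k$ by a multiple of $\chi_{k+1}$, we may therefore assume that
$$\theta_k\longmapsto-\frac{Mqp}{k+1}\tau^{k+1}=\frac{Mp}{k+1}\tau^kab\in H^*(\Pi).\tag{2}$$

*Normalisation of $\theta_k$.* The classes $\alpha\theta_k-\nu\eta_k$ and $\beta\theta_k-\mu\eta_k$ are killed by $\pi_!$ and by inflation, so they lie in $\mathcal T$. Write them as $\sum g_l\chi_l$ and $\sum g'_l\chi_l$, summed over multiples $l$ of $p$.

Since $\beta\nu=\alpha\mu$, we have $\beta g_l-\alpha g_l'\in J_l$. This polynomial has degree $k+3-l$ in $\alpha,\beta$, which is congruent to 3 modulo $p$. The generators of $J_l$ have degrees $1$ and $p+1$, so the polynomial lies in $(\alpha,\beta)J_l$.

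After changing $g_l$ and $g_l'$ modulo $J_l$ we thus have $\beta g_l=\alpha g_l'$. So $g_l=\alpha h_l$ and $g'_l=\beta h_l$, with $h_l$ of positive degree. Subtracting $\sum h_l\chi_l$ from $\theta_k$ preserves (2), and it gives $\alpha\theta_k=\nu\eta_k$ and $\beta\theta_k=\mu\eta_k$.

*The relations.* Suppose that $\alpha\kappa+\beta\kappa'=0$ with $\kappa,\kappa'\in H^{\rm even}(G)$. Then $\nu\kappa+\mu\kappa'$ is killed by $\alpha$ and $\beta$, so it vanishes by (∗). This gives the relations for $\chi_k\nu$ and $\chi_k\mu$.

In each remaining relation, the difference of the two sides is killed by powers of $\alpha$ and $\beta$. This follows from Theorem 5, the relations already proved, and $\nu^2=\mu^2=0$. By (∗) it remains to compare inflations.

In $H^*(\Pi)$ we have $Mq\tau^jab=0$ for $j\ge1$, and
$$\nu\mu\mapsto M^2\tau^2ab,\qquad M^2(q,3)\chi_3\mapsto2M^2\tau^2ab,$$
$$M\chi_{k+1}\mapsto kM\tau^kab,\qquad\chi_l\theta_k\mapsto\frac{r_lMp}{k+1}\tau^{k+l}ab .$$
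The last class vanishes if $p^2\nmid l$, since then $q\mid r_lp$. If $p^2\mid l$ it equals the inflation of $r_l\theta_{k+l}$, since $q\mid r_ll$. Together with (2) and $(ab)^2=0$, this proves all the relations.

*Completeness.* In the presented ring, the image of $H^*(G)$ is $H^*(G)/(e)$. The quotient by this subgroup is spanned by the $S$-multiples of the $\theta_k$ and by the elements $\nu\kappa+\mu\kappa'$ with $\kappa,\kappa'$ of even degree.

In this quotient $\theta_k$ is killed by $(q,k)/p$. So by Lemma 4, $\pi_!$ is injective on the even part.

The pairs $(\kappa,\kappa')$ with $\alpha\kappa+\beta\kappa'=0$ are generated over $S$ by the pairs $(\beta\chi_k,-\alpha\chi_k)$ and one pair for each $S$-linear relation among the $\chi_k$ in Theorem 5. The corresponding relations have all been imposed. So $\pi_!$ is injective on the odd part too.

Thus the quotient maps isomorphically onto $\mathcal T$, and the presented ring is $H^*(P)$. ∎

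**Corollary 7.** *Let $p$ be odd, and let $P$ be a non-abelian central extension of a cyclic $p$-group by $C_m\times C_n$, where $m\ge n$ are powers of $p$. The following are equivalent.*

1. *Chern classes generate $H^{\rm even}(P)$.*
2. *$P$ has no subgroup $C_p\times C_p\times C_p$.*
3. *Either $m=n=p$, or $P$ is metacyclic.*

*Proof.* Write $P=\ker e\subset G=G(m,n,r)$. Every irreducible representation of $P$ extends to $G$, and Chern classes generate $H^{\rm even}(G)$. So the Chern subring of $P$ is the image of $H^{\rm even}(G)$. By the Gysin sequence, the first condition holds if and only if $e$ acts injectively on $H^{\rm odd}(G)$.

If $m=p$, then $H^{\rm odd}(G)=0$ by [10, Theorem 2], and all three conditions hold. Let $m>p$, and write $e=M\chi+\kappa$ with $\kappa$ torsion. By (1), $e=M\chi_1+\kappa'$ with $\kappa'\equiv\kappa$ modulo $p\langle\alpha,\beta\rangle$.

Suppose that $\kappa\notin p\langle\alpha,\beta\rangle$. Then $\kappa'$ acts injectively on each summand in Lemma 4, while $\chi_1$ raises the index of $\eta_k$. So $e$ acts injectively. Also either $\kappa(A)$ has order $m$ or $\kappa(B)$ has order $n$. A lift to $P$ of the corresponding generator of $C_m\times C_n$ generates a subgroup containing $P\cap S^1$. Hence $P$ is metacyclic, and all three conditions hold.

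Suppose that $\kappa\in p\langle\alpha,\beta\rangle$. Then $e$ kills the non-zero class $(t/p)\eta_r$. Moreover $A^{m/p}$, $B^{n/p}$ and $e^{2\pi i/p}$ generate a subgroup of $P$ isomorphic to $C_p\times C_p\times C_p$. So all three conditions fail. ∎

**Remarks.** The Heisenberg group over $\mathbb Z/N$ is the product of its Sylow subgroups. Theorem 6 and [10] therefore determine its integral cohomology ring for every odd $N$. The relation $(q,k)L\chi_k/p=0$ generalises the differential $d_{2p-1}$ of [10, Lemma 1]. The classes $\eta_k$ and $\theta_k$ have no counterpart in [10]. For $P(q,M)$ they first occur in degrees $2p^2+1$ and $2p^2+2$.

Huebschmann [8] constructed small resolutions for groups of class two and used them to study their cohomology. Chin found the mod-$p$ cohomology ring, and part of the integral ring, for certain extensions of $C_p$ by $C_m\times C_n$ [2]; see also [3]. Leary [11] found the eventual exponent of the cohomology for a class of extensions of cyclic groups by abelian groups of rank two. The metacyclic case of Corollary 7 was known [9].

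Garaialde Ocaña and Guerrero Sánchez [7] studied a mod-$p$ spectral sequence for $P(q,1)$ when $p\ge5$. Theorem 6 is not consistent with the Poincaré series stated in the arXiv version of their paper. It gives $\dim H^3(P(q,1);\mathbb F_p)=6$, whereas that series gives $5$. The basis listed there for $E_3^{1,2}$ appears to omit $\lambda_1\mu_2$, a product of two permanent cycles.

We have not obtained presentations for $p=2$, for the finite groups of Corollary 7 other than the $P(q,M)$, or for quotients of rank greater than two. The last case includes the larger extraspecial groups; see Yagita [13] for those of order $p^5$. Proposition 1 applies to the Lie groups in all these cases, but it gives only a cochain complex with a product, not generators and relations.
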